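\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, hyperref}

\title{Monodromy of multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\tQ}{\widetilde{\mathrm{Q}}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\begin{abstract}
We show that the loops in the flip graph of $k$-triangulations of the $n$-gon act on the surface of Pilaud and Santos as the geometric monodromy group of the singularity~$x^k+y^{n-2k}$. For~$k=2$, filling in the squares and pentagons of the flip graph yields a complex whose fundamental group is a braid group.
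\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $k$-triangulation of a convex $n$-gon is a maximal set of edges no $k+1$ of which cross pairwise.
These objects go back to V.~Capoyleas and J.~Pach~\cite{CapoyleasPach}.
They form the vertices of a connected flip graph~$G_{n,k}$, as shown by T.~Nakamigawa~\cite{Nakamigawa} and by A.~Dress, J.~Koolen, and V.~Moulton~\cite{DressKoolenMoulton}.
V.~Pilaud and F.~Santos proved in~\cite{PilaudSantos} that a $k$-triangulation is made of $N := n-2k$ star polygons.
Gluing a disk along each star produces an oriented surface~$\Sigma_{n,k}$ with $\gcd(n,k)$ boundary components and genus
$$g = \tfrac12 \big( (k-1)(N-1) + 1 - \gcd(n,k) \big).$$
A flip only moves one arc on this surface, so that loops of flips define a homomorphism
$$\mu_{n,k} : \pi_1(G_{n,k}) \to \Mod(\Sigma_{n,k})$$
to the mapping class group, where the boundary is fixed pointwise.
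Among the open problems of~\cite[Section~8]{PilaudSantos} is that of understanding this homomorphism: its image, its kernel, and in particular whether it is onto.
The surface is a disk when $k=1$ or~$N=1$, so we assume that~$k,N \ge 2$.
We determine the image in all cases.

\begin{theorem}
\label{thm:image}
There is a homeomorphism from~$\Sigma_{n,k}$ to the Milnor fiber of the singularity $x^k+y^{n-2k}$ which identifies the image of~$\mu_{n,k}$ with the geometric monodromy group. In particular, this image is generated by $(k-1)(N-1)$ Dehn twists.
\end{theorem}

Geometric monodromy groups were described by B.~Perron and J.-P.~Vannier in types~$A$ and~$D$~\cite{PerronVannier}, and by P.~Portilla Cuadrado and N.~Salter for all other plane curve singularities of genus at least~$5$~\cite{PortillaSalter}.
Their results give the first two parts of the following statement.

\begin{corollary}
\label{coro:image}
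The image of~$\mu_{n,k}$ is
\begin{enumerate}[(i)]
\item the braid group on $N$ strands if~$k=2$, and on $k$ strands if~$N=2$;
\item the stabilizer of a framing of~$\Sigma_{n,k}$, taken up to isotopy relative to the boundary, if $k,N \ge 3$ and~$g \ge 5$;
\item all of~$\Mod(\Sigma_{n,k})$ if and only if~$(n,k) \in \{(6,2), (7,2), (8,3)\}$.
\end{enumerate}
\end{corollary}

To describe the kernel, recall that the $2$-dimensional cells of~$G_{n,k}$ are triangles, squares, and pentagons.
By \defn{local relations} we mean these squares and pentagons, together with two explicit loops in each tetrahedral cell (see Section~\ref{subsec:relations}).

\begin{theorem}
\label{thm:kernel}
The kernel of~$\mu_{n,k}$ contains the local relations. Modulo these, $\pi_1(G_{n,k})$ is generated by $(k-1)(N-1)$ triangles, which are sent to the Dehn twists of Theorem~\ref{thm:image}. Moreover,
\begin{enumerate}[(i)]
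\item if $k=2$ or~$N=2$, then the local relations normally generate the kernel;
\item if $k,N \ge 3$ and~$g \ge 7$, then they do not;
\item the complex obtained from~$G_{n,2}$ by filling in its square and pentagonal cells has the braid group on $n-4$ strands as its fundamental group.
\end{enumerate}
\end{theorem}

The rest of the kernel thus consists exactly of the relations among the standard generators of the geometric monodromy group.
We do not determine these relations when~$k,N \ge 3$.

We work with the subword complexes of A.~Knutson and E.~Miller~\cite{KnutsonMiller}, and follow the loops of flips through elementary operations on words.
Commutations and rotations were studied in~\cite{CeballosLabbeStump}, and brick vectors were followed through them in~\cite{PilaudStump-barycenter}.
M.~Gorsky described how braid moves and doublings of letters change a subword complex~\cite{Gorsky-braid, Gorsky-double}, and sequences of such moves are the Demazure weaves of~\cite{CasalsGorskyGorskySimental}.
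Our argument applies to any positive braid word, and recovers by flips the monodromy group attached to it by L.~Ferretti~\cite{Ferretti}.
A different way to obtain braid groups from flips, using oriented exchange graphs of ordinary triangulations, is due to A.~King and Y.~Qiu~\cite{KingQiu}.

\section{Flips and surfaces}

\subsection{Subword complexes}

Let~$s_1, \dots, s_{N-1}$ be the adjacent transpositions of~$\fS_N$, and let~$w_\circ$ be its longest element.
Consider a word~$\Q$ on these generators which contains a reduced expression for~$w_\circ$.
A \defn{facet} of~$\Q$ is a set~$I$ of positions whose complement is such an expression.
We call \defn{contacts} the positions in~$I$ and \defn{crossings} the others.

Draw $N$ horizontal levels, and represent each letter~$s_i$ of~$\Q$ by a commutator between the levels~$i$ and~$i+1$.
The \defn{pseudolines} of~$I$ are the $N$ paths from left to right which change level precisely at the crossings.
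Any two of them cross once.
The \defn{pair} of a position is formed by the two pseudolines which meet its commutator.
To \defn{flip} a contact~$p$ is to exchange it with the crossing which has the same pair.
This produces the only other facet containing~$I \ssm p$, and the resulting \defn{flip graph} is connected.
See~\cite{KnutsonMiller, PilaudPocchiola} for these facts.

The facets containing a given subset~$J$ of a facet~$I$ induce a subgraph, which we call a \defn{cell} of dimension~$|I \ssm J|$.
The positions in~$J$ are \defn{frozen} and all the others are \defn{free}.
This cell is the flip graph of the word obtained by deleting~$J$, and is therefore connected.

A cell is a \defn{simplex} if its free contacts all have the same pair.
These contacts and the crossing of this pair are its \defn{active} positions.
A simplex is a complete graph, with one facet for each choice of the crossing among the active positions.
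Simplices of dimension $2$ and~$3$ are \defn{triangles} and \defn{tetrahedra}.
The other $2$-dimensional cells are called \defn{flat}.
Their flips involve either three pseudolines and at most five positions, or two disjoint pairs and four positions, so that they are squares or pentagons.

\begin{example}[Seven letters]
\label{exm:seven}
Consider an alternating word of length~$7$ on the two generators of~$\fS_3$, with positions read modulo~$7$.
Its $14$ facets are
$$F_i := \{i, i+1, i+2, i+3\} \quad \text{and} \quad E_i := \{i, i+1, i+3, i+4\}.$$
Freezing~$\{i+1,i+3\}$ gives the triangle~$F_i E_i F_{i+1}$, freezing~$\{i,i+3\}$ gives the square $F_i E_i E_{i+3} E_{i+6}$, and freezing~$\{i+3,i+4\}$ gives the pentagon~$E_i F_{i+1} F_{i+2} F_{i+3} E_{i+3}$.
\end{example}

\subsection{Local relations}
\label{subsec:relations}

Paths and homeomorphisms are composed from left to right.
We orient each triangle so that the crossing visits the three active positions in their cyclic order in~$\Q$.
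For two contacts~$p,q$ of~$I$ with the same pair, we denote by~$\tau_I(p,q)$ the oriented triangle with free contacts~$p$ and~$q$, seen as a loop at~$I$.
We say that~$\tau(p,q)$ \defn{commutes} with a flip~$f$ from~$I$ to~$I'$ if $\tau_I(p,q) \, f = f \, \tau_{I'}(p,q)$.

Let~$\Pi(\Q)$ be the quotient of the fundamental groupoid of the flip graph by the following \defn{local relations}:
\begin{enumerate}[(i)]
\item each flat cell is trivial;
\item if $p,q$ are cyclically consecutive among the active positions of a tetrahedron, then~$\tau(p,q)$ commutes with the flip between the two other active positions.
\end{enumerate}
We write~$\Pi(\Q,I)$ for its group of loops at~$I$.

To make~(ii) explicit, list the active positions~$p_1,p_2,p_3,p_4$ in cyclic order.
At the facet where~$p_4$ is the crossing, set $a := \tau(p_1,p_2)$, $b := \tau(p_2,p_3)$, and $c := \tau(p_1,p_3)$.
The choices $\{p_1,p_2\}$ and~$\{p_3,p_4\}$ both give~$ab=ca$, and the two other choices both give~$ab=bc$.
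These two relations imply~$aba=bab$, and they are equivalent~to
\begin{equation}
\label{eq:tetrahedron}
ab = ca \quad \text{and} \quad aca = cac.
\end{equation}

A \defn{degree} on~$\Q$ is a morphism~$\Pi(\Q) \to \Z$ with value~$1$ on all oriented triangles.
To define one, it is enough to weight the flips antisymmetrically so that flat cells have weight~$0$ and oriented triangles have weight~$1$.

\begin{lemma}
\label{lem:seven}
In Example~\ref{exm:seven}, the loops $a := \tau_{F_1}(1,3)$ and $c := \tau_{F_1}(2,4)$ satisfy $aca=cac$ modulo the flat cells alone.
\end{lemma}

\begin{proof}
For~$i \in \Z$, let~$x_i$ be the loop~$F_i E_i F_{i+1} F_i$, carried to~$F_1$ along the infinite path $\cdots F_0 F_1 F_2 \cdots$.
Thus $x_1 = a^{-1}$ and~$x_0 = c^{-1}$.
If~$z$ is the loop~$F_1 F_2 \cdots F_8$, then~$x_{i+7} = z x_i z^{-1}$.
In the square~$F_i E_i E_{i+3} E_{i+6}$, replace each of the flips $E_iE_{i+3}$ and $E_{i+3}E_{i+6}$ by the four other sides of its pentagon.
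We obtain
$$x_i \, x_{i+3} \, x_{i+6} = z^{-1} \quad \text{for all } i \in \Z.$$
Comparing these relations for~$i$ and~$i+3$ gives $x_{i+9} = z x_i z^{-1} = x_{i+7}$.
Hence~$x_i$ only depends on the parity of~$i$, and $x_0x_1x_0 = z^{-1} = x_1x_0x_1$.
\end{proof}

\subsection{Surfaces}

Let two strands cross at every commutator of~$\Q$, and join the right end of level~$i$ to the left end of level~$N+1-i$.
We regard the result as an abstract closed $1$-manifold~$L$, oriented from left to right, on which each position of~$\Q$ marks two points.
Given a facet~$I$, attach an arc~$e_p$ between the two points of each contact~$p$.
Each pseudoline becomes a cycle, which follows~$L$ and runs through~$e_p$ at each of its contacts~$p$.
Glue a disk along each of these $N$ cycles.
Since every arc is traversed once in each direction, we obtain an oriented surface~$\Sigma(I)$ with boundary~$L$.

Let~$I$ and~$I'$ be related by a flip.
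Erasing the flipped arc merges two distinct disks into one.
Therefore, $\Sigma(I)$ and~$\Sigma(I')$ are obtained by gluing disks along the same cycles of the graph~$L \cup \bigcup_{p \in I \cap I'} e_p$.
The identity of this graph extends to a homeomorphism $\Sigma(I) \to \Sigma(I')$, unique up to isotopy.
Composing these homeomorphisms along a loop at~$I$ gives its \defn{monodromy} in~$\Mod(\Sigma(I))$.

For two contacts~$p,q$ with the same pair, let~$\gamma_I(p,q)$ be the simple closed curve which crosses~$e_p$ and~$e_q$ once and avoids the other arcs.

\begin{lemma}
\label{lem:monodromy}
The monodromy of~$\tau_I(p,q)$ is a Dehn twist along~$\gamma_I(p,q)$, with the same handedness for all triangles. Moreover, the monodromy factors through~$\Pi(\Q,I)$.
\end{lemma}

\begin{proof}
The monodromy of a loop in a cell fixes the frozen arcs, so we may cut the surface along them.
For a flat cell all pieces are disks, and the monodromy is trivial.

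For a triangle, the pieces are disks and one annulus with core~$\gamma_I(p,q)$.
Both of its oriented boundary components meet the three active positions in their cyclic order.
Name these positions $0,1,2 \in \Z/3\Z$, with the crossing at~$2$, and identify the annulus with $(\R/3\Z) \times [0,1]$ so that~$i$ marks the points~$(i,0)$ and~$(-i,1)$.
For~$d \in \Z$, let~$\varepsilon_d$ be the image of the segment from~$(d,0)$ to~$(2d,1)$.
It joins the two points of position~$d$ and is disjoint from~$\varepsilon_{d+1}$.
We can assume that the two free arcs of~$I$ are~$\varepsilon_0, \varepsilon_1$.
The three flips replace them by $\varepsilon_1, \varepsilon_2$, then by $\varepsilon_2, \varepsilon_3$, and finally by~$\varepsilon_3, \varepsilon_4$, which are their images under a Dehn twist.

Consider finally a tetrahedron with active positions~$p,q,r,r'$ in cyclic order.
In each of its two disks, the curve~$\gamma(p,q)$ cuts off the part of the pseudoline going from~$p$ to~$q$, which contains no point marked by~$r$ or~$r'$.
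The flip between~$r$ and~$r'$ can thus be performed away from this curve, and commutes with the twist.
\end{proof}

\subsection{Multitriangulations}

The edges~$[u,v]$ of the $n$-gon with $k < v-u < n-k$ are called \defn{relevant}; all other edges belong to every $k$-triangulation.
List the relevant edges in lexicographic order, and write the letter~$s_{v-u-k}$ for~$[u,v]$.
This gives the word
$$\Q_{n,k} := (s_1 \cdots s_{N-1})^k \cdot (s_1 \cdots s_{N-1})(s_1 \cdots s_{N-2}) \cdots (s_1).$$
By~\cite{PilaudPocchiola, Stump}, the facets of~$\Q_{n,k}$ are the sets of relevant edges of the $k$-triangulations, so its flip graph is~$G_{n,k}$.
Moreover, the pseudolines correspond to the stars, and the contacts along a pseudoline are the relevant edges of its star, in the order in which the star traverses them~\cite{PilaudPocchiola}.

The curve~$L$ runs through all relevant edges at one vertex of the $n$-gon, turns back at the top or bottom level, and continues with another vertex at distance~$k$.
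Contracting the portion of~$L$ which belongs to each vertex turns~$\Sigma(I)$ into the surface~$\Sigma_{n,k}$ of~\cite{PilaudSantos}.
In both models a flip fixes the boundary and all unflipped arcs.
The monodromy of~$\Q_{n,k}$ is therefore~$\mu_{n,k}$.

\subsection{Bricks and vanishing cycles}

The word~$\Q_{n,k}$ has the form~$\beta\w$, where~$\w$ is a reduced expression for~$w_\circ$.
For any such word, the positions of~$\beta$ form a facet~$P$.
A \defn{brick} of~$\beta$ consists of two consecutive occurrences~$p,q$ of the same letter~$s_i$.
In~$P$ they both have the pair formed by the pseudolines starting at levels~$i$ and~$i+1$.
They thus define a \defn{brick triangle}~$\tau_P(p,q)$ and a \defn{brick curve}~$\gamma_P(p,q)$.

The surface~$\Sigma(P)$ is the thickening of the ribbon graph with vertices~$1, \dots, N$ and one edge from~$i$ to~$i+1$ for each letter~$s_i$ of~$\beta$, the edges at each vertex being ordered as in~$\beta$.
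In particular, the brick curves form a basis of its first homology.

The \defn{geometric monodromy group} of an isolated plane curve singularity is the subgroup of the mapping class group of its Milnor fiber generated by the Dehn twists along a distinguished basis of vanishing cycles, see~\cite{ArnoldGuseinZadeVarchenko, PortillaSalter}.
The next statement is known, compare~\cite[Section~3]{Ferretti}.

\begin{lemma}
\label{lem:milnor}
For $\beta = (s_1 \cdots s_{N-1})^k$, there is a homeomorphism from~$\Sigma(P)$ to the Milnor fiber of~$x^k+y^N$ which sends the brick curves to a distinguished basis of vanishing cycles.
\end{lemma}

\begin{proof}
The fiber $x^k+y^N=1$ is a thickening of the complete bipartite graph defined by~$x^k \in [0,1]$.
Its vertices $X_1, \dots, X_k$ and $Y_1, \dots, Y_N$ are given by the roots of unity, and the neighbors of each vertex come in their natural cyclic order.
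By the work of F.~Pham~\cite{Pham} and A.~Gabrielov~\cite{Gabrielov}, the $4$-cycles $X_i Y_j X_{i+1} Y_{j+1}$ with $i<k$ and~$j<N$ form a distinguished basis of vanishing cycles, see~\cite[Chapter~2]{ArnoldGuseinZadeVarchenko}.
Now replace each vertex~$X_i$ and its $N$ edges by $N-1$ edges running alongside the corners~$Y_j X_i Y_{j+1}$.
The new graph is again a spine.
Up to reversing the numbering of the~$Y_j$, it is the ribbon graph of~$\beta$, and the $4$-cycles have become the brick curves.
\end{proof}

\section{The proof}

All statements of the introduction will follow from the next theorem, which no longer involves surfaces.

\begin{theorem}
\label{thm:bricks}
Let~$\beta$ be any word and let~$\w$ be any reduced expression for~$w_\circ$. Then $\Pi(\beta\w,P)$ is generated by the brick triangles. Moreover, $\beta\w$ admits a degree.
\end{theorem}

We remove the letters of~$\beta$ one at a time, in two steps:
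\begin{enumerate}[(i)]
\item We show that the statement does not depend on~$\w$, so that we can let~$\w$ begin with the last letter of~$\beta$.
\item We show that doubling a letter creates at most one new generator.
\end{enumerate}
The operations needed for this are studied in Section~\ref{subsec:operations}, and the induction is carried out in Section~\ref{subsec:induction}.
We return to~$\mu_{n,k}$ in Sections~\ref{subsec:image} and~\ref{subsec:kernel}.

\subsection{Operations on words}
\label{subsec:operations}

The first two lemmas only check that known isomorphisms respect the local relations.

\begin{lemma}[Restrict]
\label{lem:restrict}
Let~$I$ be a facet in a cell~$C$ of~$\Q$, and choose a set of pseudolines of~$I$ containing the pairs of all its free contacts.
Let~$\Q'$ be the word read on these pseudolines, ignoring frozen contacts.
Then~$C$ is the flip graph of~$\Q'$, and this induces a morphism $\Pi(\Q') \to \Pi(\Q)$ which preserves oriented triangles.
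\end{lemma}

\begin{proof}
A flip in~$C$ only exchanges portions of two of the chosen pseudolines, see also~\cite[Section~3]{PilaudStump-brick}. The pairs and the order of the positions are the same in both words.
\end{proof}

\begin{lemma}[Commute and rotate]
\label{lem:rotate}
Let~$\Q'$ be obtained from~$\Q$ either by exchanging two adjacent letters~$s_i,s_j$ with~$|i-j| \ge 2$, or by deleting the first letter~$s_i$ and appending~$s_{N-i}$.
The induced bijection on positions gives an isomorphism $\Pi(\Q) \to \Pi(\Q')$ which preserves oriented triangles.
\end{lemma}

\begin{proof}
This bijection sends facets to facets~\cite[Propositions~3.8 and~3.9]{CeballosLabbeStump}.
Two contacts have the same pair exactly when they flip to the same position, so simplices and flat cells are preserved.
So is the cyclic order of the active positions of a simplex, since the two exchanged letters have different pairs.
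\end{proof}

\begin{lemma}[Double]
\label{lem:double}
Let~$\Q = \A\,ss\,\B$, and call~$p,q$ the positions of the two displayed letters.
Identify the flip graph of~$\Q_0 := \A\,s\,\B$ with the cell where~$p$ is frozen.
Let~$F$ be the set of facets containing both~$p$ and~$q$, and set~$\lambda_J := \tau_J(p,q)$ for~$J \in F$.
\begin{enumerate}[(i)]
\item The loops~$\lambda$ commute with all flips inside~$F$.
\item For a facet~$I$ of~$\Q_0$, the group~$\Pi(\Q,I)$ is generated by the image of~$\Pi(\Q_0,I)$ and, if~$F \ne \varnothing$, by any one loop~$\lambda_J$ carried to~$I$ along any path of~$\Q_0$.
\item If~$\Q_0$ admits a degree, then so does~$\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The facets outside~$F$ come in \defn{twins}, with a crossing at~$p$ or at~$q$ respectively.
Two twins are joined by a flip that we call a \defn{rung}.
Any other flip between facets outside~$F$ involves neither~$p$ nor~$q$.
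It thus has a twin flip, with which it forms a flat square whose two other sides are rungs.
We contract the rungs and identify twin flips, which does not affect the groups~$\Pi(\Q,I)$.
What remains is the flip graph of~$\Q_0$, except that the edge leaving~$F$ at~$J$ is doubled.
Its two copies are the flips~$a_p$ and~$a_q$ of the contacts~$p$ and~$q$, and~$\lambda_J = a_p a_q^{-1}$.

Let~$f$ be a flip from~$J$ to~$J'$ inside~$F$.
If the flipped contact has the same pair as~$p$ and~$q$, then~(i) is a local relation.
Otherwise, this contact and~$p$ span a flat cell, in which only~$J$ and~$J'$ contain~$p$.
This cell gives a relation $f = a_p \, \pi \, (a'_p)^{-1}$, where~$\pi$ is a path outside~$F$ and primes refer to~$J'$.
Exchanging the roles of~$p$ and~$q$ gives $f = a_q \, \pi \, (a'_q)^{-1}$ with the same~$\pi$.
Hence $\lambda_J f = a_p \, \pi \, (a'_q)^{-1} = f \lambda_{J'}$.

Point~(ii) follows from~(i), since~$F$ is connected and contained in the flip graph of~$\Q_0$.

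For~(iii), extend the degree of~$\Q_0$ by $\deg a_p := \deg a_q + 1$, and consider a $2$-dimensional cell.
If~$p$ is frozen, it is a cell of~$\Q_0$.
If only~$q$ is frozen, it is obtained from a cell of~$\Q_0$ by replacing each~$a_q$ by~$a_p$, and it keeps its degree since it enters~$F$ as often as it leaves it.
If both are free, it is either a loop~$\lambda_J$ or one of the squares above.
\end{proof}

\begin{corollary}
\label{coro:commute}
If~$p<q$ are contacts with the same pair and there is no crossing between them, then~$\tau(p,q)$ commutes with every flip which involves no position of the interval~$[p,q]$.
\end{corollary}

\begin{proof}
Freeze the positions strictly between~$p$ and~$q$, and apply Lemma~\ref{lem:double}\,(i).
\end{proof}

A braid move does change the flip graph, and is the heart of the argument.

\begin{lemma}[Braid]
\label{lem:braid}
Let $\Q = \A\,sts\,\B$ and $\tQ = \A\,tst\,\B$, where~$s$ and~$t$ do not commute.
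Let~$I$ be a facet of~$\Q$, hence of~$\tQ$, in which the three displayed letters are crossings.
There is a surjective homomorphism $\Pi(\Q,I) \to \Pi(\tQ,I)$ which sends each~$\tau_I(p,q)$ to~$\tau_I(p,q)$.
Moreover, if~$\tQ$ admits a degree, then so does~$\Q$.
\end{lemma}

\begin{proof}
We call \defn{window} the three displayed positions, and we label them~$1,2,3$.

\smallskip\noindent
\emph{Step 1: a morphism of free groupoids.}
The \defn{shape} of a facet is~$(O,u)$, where~$O$ is its set of crossings outside the window and~$u \in \langle s,t \rangle$ is the product of its crossings in the window.
The words~$\Q$ and~$\tQ$ have the same shapes.
A facet of~$\Q$ is determined by its shape, except when~$u=s$, where there are two twins with a crossing at~$1$ or at~$3$.
Contract the rungs and identify twin flips as in Lemma~\ref{lem:double}.
This gives a graph~$H$ on the shapes, in which~$(O,u)$ is joined
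\begin{itemize}
\item to the shapes~$(O',u)$ where~$O'$ is obtained by exchanging one element of~$O$ (we call these edges \defn{outer}), and
\item to the shapes~$(O \ssm r, u')$ where~$r \in O$ and~$u'$ covers~$u$ in Bruhat order.
\end{itemize}
Each cover relation in~$\langle s,t \rangle$ comes from exactly one inclusion between reduced subwords of~$sts$, except~$e<s$ which comes from two.
So all edges of~$H$ are simple, except those from~$u=e$ to~$u=s$, which are double.
The graph~$\widetilde H$ of~$\tQ$ is the same, except that the double edges go from~$u=e$ to~$u=t$.

At a shape with~$u=e$, let~$a_i$ and~$\tilde a_i$ be the flips of the contact~$i$ in~$\Q$ and in~$\tQ$.
The triangles~$\tau(1,3)$ of~$\Q$ and of~$\tQ$ are $\lambda = a_1 a_3^{-1}$ and $\tilde\lambda = \tilde a_1 \tilde a_3^{-1}$.
Define
$$\Phi(a_1) := \tilde a_2, \qquad \Phi(a_2) := \tilde a_3 = \tilde\lambda^{-1} \tilde a_1, \qquad \Phi(a_3) := \tilde\lambda^{-1} \tilde a_2,$$
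and let~$\Phi$ be the identity on all other edges.
This is an isomorphism between the fundamental groupoids of~$H$ and~$\widetilde H$, and~$\Phi(\lambda) = \tilde\lambda$.
It remains to show that the images of the local relations hold in~$\Pi(\tQ)$, and that oriented triangles are sent to conjugates of oriented triangles, with no conjugation for those at~$I$.
A degree on~$\tQ$ then pulls back to~$\Q$.
We sort the cells of~$\Q$ by their set~$X$ of free positions in the window.

\smallskip\noindent
\emph{Step 2: $X$ does not contain both~$1$ and~$3$.}
The free letters of the window spell a subword of~$tst$, so the cell is also a cell of~$\tQ$.
For $X = \varnothing$, $\{1\}$, $\{2\}$, $\{1,2\}$, take the free positions $\varnothing$, $\{2\}$, $\{3\}$, $\{2,3\}$ in~$\tQ$ respectively.
Then~$\Phi$ matches the two cells edge by edge.
For $X = \{3\}$, $\{2,3\}$, take the free positions $\{2\}$, $\{1,2\}$.
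Now~$\Phi$ matches the edges up to a factor~$\tilde\lambda^{-1}$ in front of each edge leaving~$u=e$.
By Corollary~\ref{coro:commute}, each outer edge~$f$ at~$u=e$ satisfies $\Phi(f) = f = \tilde\lambda^{-1} f \tilde\lambda$ in~$\Pi(\tQ)$.
The extra factors thus cancel along a loop, which is sent to a conjugate of the corresponding loop of~$\tQ$.

\smallskip\noindent
\emph{Step 3: $X = \{1,2,3\}$.}
If the window contains exactly one crossing, then its two contacts have different pairs, and if it contains none, then so do the contacts~$1$ and~$2$.
Every facet of a simplex with~$X = \{1,2,3\}$ therefore has at least two crossings in the window.
Such facets are determined by their shapes in both words.
The simplex is thus sent edge by edge to a simplex of~$\tQ$, and the cyclic order is preserved as at most one active position lies in the window.
This applies in particular to the triangles~$\tau_I(p,q)$.

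A flat cell has only two free contacts, and so contains no facet with~$u=e$.
The cell of~$\tQ$ with the same frozen positions has the same shapes, and both cells become the same cycle once the rungs are contracted.
The cell of~$\tQ$ is flat, since otherwise the previous paragraph, applied to~$\tQ$, would show that both are triangles.

\smallskip\noindent
\emph{Step 4: $X = \{1,3\}$.}
As in Lemma~\ref{lem:double}, the $2$-dimensional cells are the triangles~$\lambda$, and the squares which were collapsed in Step~1.
At this point we have dealt with all triangles and all flat cells, for an arbitrary braid move.

The remaining tetrahedra have active positions~$1,3,r,r'$ in cyclic order.
We check the two relations~\eqref{eq:tetrahedron}.
The first says that~$\lambda$ commutes with the flip between~$r$ and~$r'$, and its image holds by Corollary~\ref{coro:commute}.
The image of the second is the braid relation between the triangles~$\tau(1,3)$ and~$\tau(2,r)$ of~$\tQ$.
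It takes place in the cell with free contacts~$1,2,3,r$, which involves three pseudolines.
By Lemmas~\ref{lem:restrict} and~\ref{lem:rotate}, we can assume that $N=3$ and~$\tQ = tst\,\B$.
Here~$\B$ is obtained from~$sts$ or~$tst$ by inserting a contact with the same pair as position~$2$, that is, between the two pseudolines which start at the levels joined by~$s$.
Inspecting the possible places gives
$$\B \in \{stst, \; tstt, \; ssts\}.$$
In each case exactly two facets contain~$\{1,2,3\}$.
The flip between them carries each of our two triangles to the corresponding one: the first by Corollary~\ref{coro:commute}, the second because this flip is one of its sides.
We can thus work at either facet.

For~$\B = stst$, the relation is Lemma~\ref{lem:seven}, and it follows from the flat cells alone.
This holds at both facets, since the commutation just used comes from flat cells in the proof of Lemma~\ref{lem:double}\,(i).
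The two other words are obtained from~$tststst$ by a braid move in the positions~$4,5,6$ or in the positions~$5,6,7$.
We already know that the morphism of this move kills the flat cells, and preserves the triangles at the facet $\{1,2,3,7\}$ or~$\{1,2,3,4\}$ respectively.
It therefore transfers the relation.
\end{proof}

\subsection{Generation by bricks}
\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:bricks}]
We argue by induction on the length of~$\beta$.
If~$\beta$ is empty, there is a single facet.
Otherwise write~$\beta = \beta' s$.
Any two reduced expressions for~$w_\circ$ are related by commutations and braid moves.
By Lemmas~\ref{lem:rotate} and~\ref{lem:braid}, it is thus enough to treat one of them, and we choose~$\w = s\w'$.
Apply Lemma~\ref{lem:double} to $\Q = \beta' \, ss \, \w'$ and~$\Q_0 = \beta'\w$.
By induction, $\Q$ admits a degree, and the image of~$\Pi(\Q_0,P)$ is generated by the triangles of the bricks of~$\beta'$.

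Suppose first that~$s$ does not occur in~$\beta'$.
A facet in~$F$ would give $w_\circ = uv$, where~$u$ and~$v$ are products of subwords of~$\beta'$ and of~$\w'$.
Then $u^{-1}w_\circ = v \le sw_\circ$ in Bruhat order, so~$u^{-1} \ge s$, which is impossible.
Hence~$F$ is empty and no other generator is needed.

Suppose now that~$s$ occurs in~$\beta'$, and let~$r$ be its last occurrence.
Flipping~$r$ in~$P$ turns~$q$ into a contact.
This is a flip of~$\Q_0$, and it leads to a facet~$J \in F$.
The triangle~$\lambda_J$ has active positions~$r,p,q$.
Carried back to~$P$ along this flip, it is the triangle~$\tau_P(r,p)$ of the new brick.
\end{proof}

Together with Lemma~\ref{lem:monodromy}, this shows that the monodromy group of the flip graph of~$\beta\w$ is generated by the Dehn twists along the brick curves.
The latter group is by definition the monodromy group of the positive braid~$\beta$ in~\cite{Ferretti}.

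\subsection{The image}
\label{subsec:image}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Apply the last observation to~$\Q_{n,k}$, which has $(k-1)(N-1)$ bricks, and use Lemma~\ref{lem:milnor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:image}]
If $k=2$ or~$N=2$, the singularity has type~$A$ and the brick curves form a chain.
Sending the standard generators of the braid group to the twists along this chain is an injective homomorphism~\cite{BirmanHilden, PerronVannier}, which gives~(i).
If $k,N \ge 3$ and~$g \ge 5$, the singularity is not of type~$A$ or~$D$.
The main theorem of~\cite{PortillaSalter} then says that its geometric monodromy group is the stabilizer of the relative framing given by the Hamiltonian vector field, which is~(ii).

We prove~(iii) according to the genus.
Let~$\theta$ be the quadratic form on $H_1(\Sigma_{n,k}; \Z/2\Z)$ which satisfies $\theta(x+y) = \theta(x) + \theta(y) + x \cdot y$ and equals~$1$ on the basis of brick curves.
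The twist along a curve~$\gamma$ adds $(x \cdot \gamma)(\theta(\gamma)+1)$ to~$\theta(x)$, so the image of~$\mu_{n,k}$ preserves~$\theta$.
If~$g \ge 2$, choose a subsurface of genus~$2$ with connected boundary.
The form~$\theta$ vanishes on some nonzero class of this subsurface.
This class is represented by a nonseparating simple closed curve, whose twist does not preserve~$\theta$.

If~$g=1$ and there are $b \ge 2$ boundary components, the abelianization of $\Mod(\Sigma_{n,k})$ is~$\Z^b$, see~\cite{Korkmaz}.
Each brick curve meets another one exactly once, and is thus nonseparating.
Their twists are therefore conjugate, and only generate a cyclic subgroup of~$\Z^b$.

The remaining cases are $(k,N) = (2,2)$, $(2,3)$, and~$(3,2)$.
The surface is then an annulus with its core curve, or a one-holed torus with two curves meeting once, and the twists generate the mapping class group.
\end{proof}

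\subsection{The kernel}
\label{subsec:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Set~$\Pi := \Pi(\Q_{n,k},P)$.
The first two assertions are given by Lemma~\ref{lem:monodromy} and Theorem~\ref{thm:bricks}.

If~$k=2$, there is one brick triangle~$t_j$ for each letter~$s_j$.
Restricting to the three pseudolines involved in~$t_j$ and~$t_{j+1}$ gives the alternating word of length~$7$.
Hence $t_j t_{j+1} t_j = t_{j+1} t_j t_{j+1}$ by Lemmas~\ref{lem:seven} and~\ref{lem:restrict}.
If~$|i-j| \ge 2$, then~$t_i$ and~$t_j$ involve disjoint pairs.
They span a product of two triangles, whose squares show that they commute.

If~$N=2$, the word is~$s_1^{k+1}$ and the brick triangles are~$t_j = \tau_P(j,j+1)$.
The same relations hold: the braid relation by Section~\ref{subsec:relations}, and the commutation by Corollary~\ref{coro:commute}.

In both cases we get a surjection from the braid group onto~$\Pi$.
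Its composition with the monodromy is injective, as recalled in the proof of Corollary~\ref{coro:image}\,(i).
Thus~$\Pi$ is the braid group and the monodromy is injective on~$\Pi$, which proves~(i).
Two stars of a $k$-triangulation share at most~$k$ edges~\cite[Section~3]{PilaudSantos}.
There is therefore no tetrahedron when~$k=2$, and~(iii) follows.

For~(ii), we follow the argument used in~\cite{PortillaSalter} for discriminant complements.
When $k,N \ge 3$ and~$g \ge 7$, the image of~$\mu_{n,k}$ is a framed mapping class group, whose abelianization is~$\Z/24\Z$ by a theorem of O.~Randal-Williams~\cite[Corollary~3.2]{RandalWilliams}.
But the degree of Theorem~\ref{thm:bricks} maps~$\Pi$ onto~$\Z$.
So the monodromy is not injective on~$\Pi$.
\end{proof}

We do not know whether~$\Pi(\Q_{n,k},P)$ is always isomorphic to the fundamental group of the discriminant complement of~$x^k+y^{n-2k}$, for which M.~L\"onne gave a presentation in~\cite{Lonne}.
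The proof above shows that it is when $k=2$ or~$N=2$.

\end{document}
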